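\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fh}{\mathfrak{h}}
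\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\mt}{\emptyset}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\qsc}{q_{\mathrm{sc}}}
\newcommand{\sca}[1]{\langle #1\rangle}

\begin{document}

\title[Strong covariance and edges of semigroups]{Co-universality of strong covariance and property A along the edges of a semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the group embeddable semigroups $P$ for which the strong covariance relations generate the Shilov ideal in the Fock C*-algebra of every product system over $P$.
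This happens if and only if a family of graphs, the edges of the constructible right ideals of $P$, has property A uniformly, and if and only if one C*-algebra attached to $P$ is exact.
No right LCM property, compact alignment or controlled map is assumed.

The condition holds whenever the reduced C*-algebra of $P$ is exact, but it is strictly weaker.
For a group $H$ it always holds for $H * \bZ_+$, while it holds for $H \times \bZ_+$ precisely when $H$ is exact.

We also show that the conclusion can fail for one-dimensional fibers.
We construct a countable quasi-lattice ordered group whose boundary relations do not generate the kernel of the map from the Toeplitz algebra onto the reduced boundary quotient.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Framework}

Let $P$ be a unital subsemigroup of a discrete group $G$ and let $X$ be a product system over $P$ with coefficients in a C*-algebra $A$.
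The creation operators on the Fock space generate a C*-algebra $\T_\la(X)$ and a nonselfadjoint tensor algebra $\T_\la(X)^+$.
There are three ways to pass from $\T_\la(X)$ to an algebra of Cuntz type.
One can impose the strong covariance relations of Sehnem \cite{Seh19}, which gives a quotient $\qsc(\T_\la(X))$.
One can take the reduced C*-algebra $A \times_{X,\la} P$ of the Fell bundle of this quotient.
Or one can take the C*-envelope of the tensor algebra.
The results are linked by canonical $*$-epimorphisms
\begin{equation}\label{eq:maps}
\qsc(\T_\la(X)) \longrightarrow A \times_{X,\la} P \longrightarrow \cenv(\T_\la(X)^+).
\end{equation}
The first algebra is described by relations, whereas the other two have co-universal properties of the kind sought in \cite{CLSV11}.
It is therefore useful to know when the maps are faithful.

Kakariadis, Katsoulis, Laca and Li \cite[Theorem A]{KKLL23} considered compactly aligned product systems over right LCM semigroups that admit a controlled map to a pair $(\G,\cP)$.
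Their theorem asserts that the left map is faithful when $\G$ is exact, and that both maps are faithful when $\G$ is abelian.
Sehnem \cite{Seh22} then proved that the right map is faithful for all $P$ and $X$.
Hence the left map is faithful exactly when the strong covariance relations generate the Shilov ideal of $\T_\la(X)^+$.
Apart from the controlled case, the general result available for the left map is that it is faithful when $G$ itself is exact; see Dor-On, Kakariadis, Katsoulis, Laca and Li \cite{DKKLL22}, and also \cite{KKLL22, Seh22}.
As far as we know, neither a necessary condition nor an example of failure has appeared.

Here we give a condition on $P$ that is both necessary and sufficient, and we show that it can fail in the most classical setting.
The nuclearity and exactness results of \cite{KKLL23} have recently been extended by Kakariadis and Paraskevas \cite{KP26}, and we do not pursue that direction.

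\subsection{Main results}

For a constructible right ideal $K \subseteq P$ and $s \in P$, consider the elements that are pushed into $K$ by $s$, namely
\[
\{ r \in P \mid r \notin K, \ rs \in K\}.
\]
We call such a set an \emph{edge} of $K$, and we view it as a subgraph of a left Cayley graph of $P$.
The \emph{edge condition} (Definition \ref{D:edge}) asks that, for each finite family of ideals, the unions of their edges have property A uniformly in $s$.
It does not refer to the ambient group.
We also attach to $P$ a concrete C*-algebra $\E_P \subseteq \B(\ell^2(P \times P))$, the \emph{edge algebra} (Definition \ref{D:alg}).

\vspace{8pt}
\noindent
{\bf Theorem A.} [Theorem \ref{T:main}].
\emph{Let $P$ be a unital subsemigroup of a group. The following are equivalent:
\begin{enumerate}
\item $\qsc(\T_\la(X)) \to A \times_{X,\la} P \simeq \cenv(\T_\la(X)^+)$ is faithful for every product system $X$ over $P$.
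\item $P$ satisfies the edge condition.
\item The edge algebra $\E_P$ is exact.
\end{enumerate}
If $P$ is a right LCM semigroup, then it is enough to require item \textup{(i)} for compactly aligned $X$.}
\vspace{8pt}

An element of the Shilov ideal behaves like a ghost operator in coarse geometry.
Ghosts are compact on spaces with property A \cite[Proposition 11.43]{Roe03}, and only on such spaces, by Roe and Willett \cite{RW14}.
We borrow the Schur multiplier argument for the first of these facts, as well as Ozawa's method \cite{Oza00} for extracting kernels from exactness.
Two new ingredients are needed.
The first is an estimate showing that, after tensoring with suitable correspondences, an element of the Shilov ideal is small away from the edges.
The second is a product system that converts any failure of exactness of $\E_P$ into an element of the Shilov ideal that is not generated by the relations.

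Write $\ca_\la(P)$ for the reduced C*-algebra of $P$.
The next result places the edge condition relative to exactness.

\vspace{8pt}
\noindent
{\bf Theorem B.} [Corollary \ref{C:exact}, Corollary \ref{C:product}, Example \ref{E:free}].
\emph{Let $P$ be a unital subsemigroup of a group and let $H$ be a group.
\begin{enumerate}
\item If $\ca_\la(P)$ is exact, then both maps in \eqref{eq:maps} are faithful for every $X$.
\item $P \times \bZ_+$ satisfies the edge condition if and only if $\ca_\la(P)$ is exact.
\item $H * \bZ_+$ satisfies the edge condition, whether or not $H$ is exact.
\end{enumerate}}
\vspace{8pt}

Item (i) contains the case of an exact ambient group.
It also removes compact alignment from the theorem on controlled maps; see Proposition \ref{P:control} and Remark \ref{R:units} for the convention on units.
Item (iii) gives right LCM semigroups that are not groups and embed in no exact group, over which the conclusion holds for all product systems.

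The product system used for Theorem A has large coefficients and is not injective.
This leaves open whether the left map is always faithful for the trivial product system $X_p = \bC$.
In that case it is the map from $\qsc(\ca_\la(P))$ onto the reduced boundary quotient $\partial\ca_\la(P)$ studied in \cite{KKLL22}.
The answer is negative, already in Nica's setting \cite{Nic92}.

\vspace{8pt}
\noindent
{\bf Theorem C.} [Theorem \ref{T:counter}].
\emph{There exists a countable quasi-lattice ordered group $(G,P)$ for which $\qsc(\ca_\la(P)) \to \partial\ca_\la(P)$ is not faithful.
In particular the projections $\prod_{p \in F}(1 - V_pV_p^*)$, with $F$ a foundation set, do not generate the kernel of $\ca_\la(P) \to \partial\ca_\la(P)$.}
\vspace{8pt}

The construction starts from Osajda's groups \cite{Osa20}.
The use of embedded graphs to defeat exactness of a reduced sequence goes back to Higson, Lafforgue and Skandalis \cite{HLS02}, and the role of large girth to Willett \cite{Wil11}.
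The difficulty here is that the boundary is determined by the semigroup and cannot be prescribed.
We need a semigroup that contains finite graphs of large girth, and whose boundary contains their local patterns but none of their cycles.

\subsection{Structure of the paper}

Section \ref{S:pre} fixes notation and records the results on strong covariance that we use.
Section \ref{S:edge} introduces the edge condition and the edge algebra.
Theorem A is proved in Section \ref{S:main}, and its applications are collected in Section \ref{S:app}.
Section \ref{S:counter} contains the proof of Theorem C and depends only on Section \ref{S:pre}.

\section{Operator algebras of product systems}\label{S:pre}

\subsection{The Fock algebra}

Throughout, $P$ is a unital subsemigroup of a discrete group $G$ and $P^*$ is its group of units.
Inner products are linear in the second variable, and $\otimes$ between C*-algebras is the minimal tensor product.
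For $p \in P$ and $K \subseteq P$ we write $p^{-1}K = \{r \in P \mid pr \in K\}$.
The \emph{constructible right ideals} \cite{Li12} are $\mt$ and the sets obtained from $P$ by finitely many operations $K \mapsto pK$ and $K \mapsto p^{-1}K$.
The C*-algebra $\ca_\la(P)$ is generated by the isometries $V_p \de_r = \de_{pr}$ on $\ell^2(P)$, and it contains the projection $1_K$ for every constructible $K$.

A \emph{product system} $X = \{X_p\}_{p \in P}$ consists of C*-correspondences over $X_e = A$, with non-degenerate left actions $\vphi_p$, and an associative multiplication that induces unitaries $X_p \otimes_A X_q \simeq X_{pq}$ and is given by the module actions when $p$ or $q$ is $e$ \cite{Fow02}.
Let $i_p^{pq}(T)(\xi\eta) = (T\xi)\eta$ for $T \in \cL X_p$.
We say that $P$ is \emph{right LCM} if each $pP \cap qP$ is empty or principal.
In that case $X$ is \emph{compactly aligned} if $i_p^w(\K X_p)\, i_q^w(\K X_q) \subseteq \K X_w$ whenever $pP \cap qP = wP$.

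The algebra $\T_\la(X)$ is generated by the operators $\ol{t}_p(\xi)\eta = \xi\eta$ on $\F X = \bigoplus_{r \in P} X_r$.
For $L \subseteq P$ let $1_L$ be the projection onto $\bigoplus_{r \in L} X_r$, and write $1_r$ for $1_{\{r\}}$.

A \emph{word} is a product $w = w_k \cdots w_1$ in which each letter $w_i$ is some $\ol{t}_p(\xi)$, of degree $g_i = p$, or some $\ol{t}_p(\xi)^*$, of degree $g_i = p^{-1}$.
Its degree is $g = g_k \cdots g_1$, and its \emph{domain} is the constructible right ideal
\[
K_w = \{ r \in P \mid g_i \cdots g_1 r \in P \text{ for } i = 1, \dots, k\}.
\]
If $r \notin K_w$ then $w$ vanishes on $X_r$.
If $r \in K_w$ then $w X_r \subseteq X_{gr}$ and
\begin{equation}\label{eq:right}
w(\xi\eta) = (w\xi)\eta \quad\text{for all } \xi \in X_r,\ \eta \in X_s,\ s \in P.
\end{equation}
The words of degree $e$ span a dense subspace of the fixed point algebra $\T_\la(X)_e$.
The map $E(x) = \sum_r 1_r x 1_r$ is a faithful conditional expectation onto $\T_\la(X)_e$.

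\subsection{Strong covariance}

For a finite $F \subseteq G$ and $r \in P$ let
\[
I_r(F) = \bigcap \{ \ker\vphi_u \mid u \in P, \text{ and } r \notin gP,\ ru \in gP \text{ for some } g \in F\},
\]
where an empty intersection is $A$.
These are the ideals $I_{r^{-1}(r \vee F)}$ of \cite{Seh19}.
They decrease as $F$ grows, and $I_{pr}(pF) = I_r(F)$ for $p \in P$.
The submodule $X_F = \bigoplus_r X_r I_r(F)$ of $\F X$ is invariant under $\T_\la(X)_e$.
The \emph{strong covariance relations} form the ideal
\[
\I_{X,e} = \{ f \in \T_\la(X)_e \mid \lim_F \| f|_{X_F} \| = 0\}
\]
of $\T_\la(X)_e$.
Let $\I_X$ be the ideal that they generate in $\T_\la(X)$, so that $\qsc(\T_\la(X)) = \T_\la(X)/\I_X$.
We use the following facts from \cite[Section 3]{Seh19} and \cite[Section 5]{DKKLL22}; see also \cite[Section 3]{KKLL23}.

\begin{theorem}\label{T:known}
There is a canonical $*$-epimorphism $\Phi \colon \T_\la(X) \to A \times_{X,\la} P$ that intertwines $E$ with a faithful conditional expectation and has the following properties:
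\begin{enumerate}
\item $\|\Phi(f)\| = \lim_F \|f|_{X_F}\|$ for all $f \in \T_\la(X)_e$.
\item $\Phi$ is faithful on $A$.
\item If a $*$-representation $\tau$ of $\T_\la(X)$ vanishes on $\I_{X,e}$ and is faithful on $A$, then $\ker\tau \cap \T_\la(X)_e = \I_{X,e}$.
\end{enumerate}
\end{theorem}

We write $\cS_X = \ker\Phi$.
By \cite[Section 5]{Seh22} we have $A \times_{X,\la} P \simeq \cenv(\T_\la(X)^+)$ canonically, so $\cS_X$ is the Shilov ideal.
Theorem \ref{T:known} gives
\begin{equation}\label{eq:shilov}
\I_X \subseteq \cS_X = \{ x \in \T_\la(X) \mid E(x^*x) \in \I_{X,e}\},
\end{equation}
and the left map in \eqref{eq:maps} is faithful if and only if $\I_X = \cS_X$.

\begin{lemma}\label{L:basic}
Let $X$ be a product system over $P$ with coefficients in $A$.
\begin{enumerate}
\item $A$ acts faithfully on every $X_F$.
\item A contractive approximate identity of $\I_{X,e}$ is one for $\I_X$.
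\item Let $I$ be an ideal of $A$ with $\vphi_p(I) = 0$ for all $p \in P \setminus P^*$, and suppose that $A$ acts faithfully on $\F X \cdot I$. Then $\cS_X$ is the kernel of the restriction $\tau$ of $\T_\la(X)$ to $\F X \cdot I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The modules $X_F$ decrease, so $\|a|_{X_F}\| \geq \|\Phi(a)\| = \|a\|$.

(ii) Let $(f_j)$ be the approximate identity, let $f \in \I_{X,e}$ and let $w$ be a word.
Then $(fw)^*(fw) \in \T_\la(X)_e \cap \cS_X = \I_{X,e}$, and so $fwf_j \to fw$.
The left multiples of such elements $fw$ span a dense subspace of $\I_X$.

(iii) If $r \notin gP$ and $ru \in gP$, then $u \notin P^*$.
Hence $I \subseteq I_r(F)$ for all $r$ and $F$, and $\tau$ vanishes on $\I_{X,e}$.
By Theorem \ref{T:known} we get $\ker\tau \cap \T_\la(X)_e = \I_{X,e}$.
For $\xi \in X_r I$ we have $\sca{x\xi, x\xi} = \sca{\xi, E(x^*x)\xi}$.
Thus $\tau(x) = 0$ if and only if $\tau(E(x^*x)) = 0$, and \eqref{eq:shilov} applies.
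\end{proof}

\section{The edges of a semigroup}\label{S:edge}

\subsection{The edge condition}

We use the following version of Yu's property A \cite{Yu00}, in which supports are controlled by their cardinality.

\begin{definition}\label{D:A}
A family of graphs has \emph{uniform property A} if for every $\de > 0$ there is an $N \geq 1$ such that each graph in the family admits an assignment $r \mapsto \zeta_r$ of unit vectors in a Hilbert space to its vertices with:
\begin{enumerate}
\item $\|\zeta_r - \zeta_{r'}\| \leq \de$ whenever $r$ and $r'$ are adjacent;
\item for each $r$ there are at most $N$ vertices $r'$ with $\sca{\zeta_{r'}, \zeta_r} \neq 0$.
\end{enumerate}
\end{definition}

This property passes to subgraphs.
It holds for a family of graphs of bounded cardinality, as one can take $\zeta$ constant.

For a finite $S \subseteq P$ and $W \subseteq P$ let $\Gamma_S(W)$ be the graph on $W$ in which $r$ and $pr$ are adjacent whenever $p \in S$ and $r, pr \in W$.
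For a finite family $\fK$ of constructible right ideals and $s \in P$ put
\[
W(\fK, s) = \{ r \in P \mid r \notin K \text{ and } rs \in K \text{ for some } K \in \fK \}.
\]

\begin{definition}\label{D:edge}
The semigroup $P$ satisfies the \emph{edge condition} if, for every finite $S \subseteq P$ and every finite family $\fK$ of constructible right ideals, the family $\{\Gamma_S(W(\fK,s))\}_{s \in P}$ has uniform property A.
\end{definition}

For a group these sets are empty.
For $\bZ_+^2$ and a fixed $\fK$ they lie in a bounded neighbourhood of the two axes.
In general, left multiplication takes edges to edges: for $p \in P$,
\begin{equation}\label{eq:move}
\begin{aligned}
r \in W(\{K\},s) &\implies pr \in W(\{pK\},s), \\
pr \in W(\{K\},s) &\implies r \in W(\{p^{-1}K\},s).
\end{aligned}
\end{equation}

\subsection{The edge algebra}

On $\ell^2(P \times P)$ define
\[
v_p \de_{r,s} = \de_{pr,s} \quad\text{and}\quad \pi(d)\de_{r,s} = d(rs)\de_{r,s}
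\qquad (p \in P,\ d \in \ell^\infty(P)),
\]
and let $\R_P$ be the C*-algebra that these operators generate.
Each subspace $\ell^2(P \times \{s\})$ is reducing for $\R_P$.
Let $\kappa_0$ and $\kappa_1$ be the restrictions of $\R_P$ to $\ell^2(P \times \{e\})$ and to $\ell^2(P \times (P \setminus P^*))$, respectively.
For $u \in P^*$ the unitary $\de_{r,u} \mapsto \de_{ru,e}$ shows that the restriction to $\ell^2(P \times \{u\})$ is equivalent to $\kappa_0$.
Hence $\kappa_0 \oplus \kappa_1$ is faithful.

\begin{definition}\label{D:alg}
The \emph{edge algebra} of $P$ is the ideal $\E_P = \ker\kappa_0$ of $\R_P$.
\end{definition}

The $v_p = V_p \otimes 1$ generate $\ca_\la(P) \otimes 1$.
Thus for constructible $K$ the operator
\[
w_K = \pi(1_K) - 1_K \otimes 1
\]
belongs to $\R_P$.
It is the projection corresponding to the set $\{(r,s) \mid r \notin K,\ rs \in K\}$, and so $w_K \in \E_P$.

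The next lemma is an adaptation of Ozawa's argument \cite{Oza00}.

\begin{lemma}\label{L:ozawa}
Let $S \subseteq P$ be finite, let $Z \subseteq P \times P$, and put $Z_s = \{r \mid (r,s) \in Z\}$.
Suppose that $1_Z$ and $1_Z v_p 1_Z$, for $p \in S$, lie in an exact C*-subalgebra of $\B(\ell^2(P \times P))$.
Then $\{\Gamma_S(Z_s)\}_{s \in P}$ has uniform property A.
\end{lemma}

\begin{proof}
Fix $0 < \eps < 1$ and write $\B = \B(\ell^2(P \times P))$.
By Kirchberg's theorem \cite[Theorem 3.9.1]{BO08} and Arveson's extension theorem, there are contractive completely positive maps $\phi \colon \B \to M_n$ and $\psi \colon M_n \to \B$ such that $\theta = \psi\phi$ moves each of the listed operators by less than $\eps$.
We may assume that $\phi = \phi(1_L \,\cdot\, 1_L)$ for a finite $L \subseteq P \times P$.
Indeed $\phi$ corresponds to a positive functional on $M_n(\B)$, which is a weak* limit of finite sums of vector functionals with finitely supported vectors; a small rescaling restores contractivity.
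Let $L_1$ be the set of first coordinates of $L$.

For $g \in G$ let $T_g$ be the compression to $\ell^2(P \times P)$ of the translation $\la_g \otimes 1$ on $\ell^2(G \times P)$.
Then $T_p = v_p$ for $p \in P$, and $[T_{r_i r_j^{-1}}]_{i,j} \geq 0$ for all $r_1, \dots, r_m \in P$.
Therefore
\[
k_s(r',r) = \sca{\de_{r',s},\ \theta(1_Z T_{r'r^{-1}} 1_Z)\,\de_{r,s}}
\]
is a positive definite kernel on $Z_s$.
It vanishes unless $r'r^{-1} \in L_1L_1^{-1}$.
Moreover $1 - \eps \leq k_s(r,r) \leq 1$, and $\operatorname{Re} k_s(pr,r) \geq 1 - \eps$ when $p \in S$ and $r, pr \in Z_s$.
Write $k_s$ as the Gram matrix of a family of vectors, and normalize them to unit vectors $\zeta_r$.
Then $\|\zeta_{pr} - \zeta_r\|^2 \leq 2\eps$ for such $p$ and $r$, and item (ii) of Definition \ref{D:A} holds with $N = \max\{1,|L_1|^2\}$.
\end{proof}

\begin{proposition}\label{P:exact}
If $\E_P$ is exact, or if $\ca_\la(P)$ is exact, then $P$ satisfies the edge condition.
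\end{proposition}

\begin{proof}
In the first case apply Lemma \ref{L:ozawa} with $1_Z = \bigvee_{K \in \fK} w_K \in \E_P$, for which $Z_s = W(\fK,s)$.
In the second case apply it with $Z = P \times P$ and pass to subgraphs.
\end{proof}

\section{Co-universality and the edge condition}\label{S:main}

\subsection{Localization of the Shilov ideal}

We first prove that the edge condition is sufficient.

\begin{theorem}\label{T:suff}
If $P$ satisfies the edge condition, then $\I_X = \cS_X$ for every product system $X$ over $P$.
\end{theorem}

\begin{proof}
Let $x \in \cS_X$ and $\eps > 0$.
We will find an $f \in \I_{X,e}$ with $\|x - xf\| \leq 7\eps$.

Choose a finite sum of words $y = \sum_j w_j$ with $\|x - y\| \leq \eps$.
Let $R$ bound the lengths of the $w_j$, and let $S \subseteq P$ be a finite set such that the degrees of their letters lie in $S \cup S^{-1}$.
Let $\fK$ be the family of their domains.
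Let $\fK'$ consist of the ideals obtained from members of $\fK$ by at most $R$ operations $K \mapsto pK$ or $K \mapsto p^{-1}K$ with $p \in S$.
Put
\[
W_s = W(\fK,s) \quad\text{and}\quad W_s' = W(\fK',s).
\]
Let $g_j$ be the degree of $w_j$.
By \eqref{eq:move}, every $r \in W_s \cap K_{w_j}$ is joined to $g_j r$ by a path of length at most $R$ in $\Gamma_S(W_s')$.

Choose $\de > 0$ with $R\de\sum_j\|w_j\| \leq \eps$, and let $N$ be given by Definition \ref{D:A} for $\de$ and the family $\{\Gamma_S(W'_s)\}_s$.
Since $E(x^*x) \in \I_{X,e}$, there is a positive contraction $f \in \I_{X,e}$ with $\|(1-f)E(x^*x)(1-f)\| \leq (\eps/N)^2$.
Put $z = x(1-f)$.
As $f$ commutes with every $1_r$, we have
\begin{equation}\label{eq:column}
\|z 1_r\| \leq \eps/N \quad\text{for all } r \in P.
\end{equation}

\smallskip
\noindent
{\bf Step 1.} We show that $\|z 1_{W_s}\| \leq 4\eps$ for every $s \in P$.

Let $\zeta_r \in \mathcal{H}$, for $r \in W_s'$, be the unit vectors provided by Definition \ref{D:A}, and set $\zeta_r = 0$ for $r \notin W_s'$.
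Define the adjointable contraction $J \colon \F X \to \F X \otimes \mathcal{H}$ by $J\xi = \xi \otimes \zeta_r$ for $\xi \in X_r$.
The map $m(T) = J^*(T \otimes 1)J$ is contractive on $\cL(\F X)$ and satisfies
\[
1_{r'}\, m(T)\, 1_r = \sca{\zeta_{r'},\zeta_r}\, 1_{r'} T 1_r.
\]
In particular $m(z) = m(x)(1-f)$.
The matrix of $m(z)$ has at most $N$ non-zero entries in each row and in each column.
By \eqref{eq:column} and the Schur test we get $\|m(z)\| \leq \eps$.

For $r \in W_s \cap K_{w_j}$ we have $|1 - \sca{\zeta_{g_jr},\zeta_r}| \leq R\de$.
Hence $\|(w_j - m(w_j))1_{W_s}\| \leq R\de\|w_j\|$, and so $\|(y - m(y))1_{W_s}\| \leq \eps$.
It follows that $\|(x - m(x))1_{W_s}\| \leq 3\eps$, and therefore
\[
\|z1_{W_s}\| \leq \|(x - m(x))1_{W_s}(1-f)\| + \|m(z)\| \leq 4\eps.
\]

\smallskip
\noindent
{\bf Step 2.} Fix a non-empty finite $L \subseteq P$.
Since $E(x^*x) \in \I_{X,e}$, we can choose a finite $F \subseteq G$ so large that
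\begin{equation}\label{eq:F}
\| E(x^*x)|_{X_{rF}} \| \leq (\eps/|L|)^2 \quad\text{for all } r \in L.
\end{equation}
Consider the C*-correspondences $M_s = X_s I_s(F)$.
We show that
\[
\| z1_{L \setminus W_s} \otimes 1_{M_s} \| \leq 3\eps \quad\text{on } \F X \otimes_A M_s, \text{ for every } s \in P.
\]

Multiplication defines an isometric module map $U_s \colon \F X \otimes_A M_s \to \F X$.
It takes $X_r \otimes_A M_s$ into
\[
X_{rs}I_s(F) = X_{rs}I_{rs}(rF) \subseteq X_{rF}.
\]
For $r \in L$ and $\xi \in X_{rs}I_s(F)$ we have $\sca{x\xi,x\xi} = \sca{\xi,E(x^*x)\xi}$, so \eqref{eq:F} gives $\|x\xi\| \leq \eps\|\xi\|/|L|$.
Summing over $r \in L$ yields $\|xU_s(1_L \otimes 1)\| \leq \eps$, and hence $\|yU_s(1_L \otimes 1)\| \leq 2\eps$.

Now let $r \notin W_s$.
For each $j$, either $r \in K_{w_j}$, or neither $r$ nor $rs$ is in $K_{w_j}$.
In the first case \eqref{eq:right} applies, and in the second case $w_j$ vanishes on both $X_r$ and $X_{rs}$.
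Thus $U_s(y \otimes 1) = yU_s$ on $X_r \otimes_A M_s$.
We conclude that $\|y1_{L \setminus W_s} \otimes 1_{M_s}\| \leq 2\eps$.
Since $\|x - y\| \leq \eps$ and $z1_{L \setminus W_s} = x1_{L \setminus W_s}(1-f)$, the claim follows.

\smallskip
\noindent
{\bf Step 3.} By Steps 1 and 2 we have $\|z1_L \otimes 1_{M_s}\| \leq 7\eps$ for all $s$.
By Lemma \ref{L:basic} the algebra $A$ acts faithfully on $X_F = \bigoplus_s M_s$.
Hence
\[
\|z1_L\| = \sup_s \|z1_L \otimes 1_{M_s}\| \leq 7\eps.
\]
The element $z$ was fixed before $L$, and so $\|z\| = \sup_L \|z1_L\| \leq 7\eps$.
\end{proof}

\subsection{A test product system}

For the converse we attach a product system to a short exact sequence.
The idea comes from graph algebras, where no Cuntz--Krieger relation is imposed at a vertex that receives infinitely many edges.
We add infinitely many generators over the quotient algebra, and none over the ideal.

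Fix a unital C*-algebra $B$ and a proper ideal $J \lhd B$, with quotient map $\rho \colon B \to C = B/J$.
Put $\wh{B} = B \otimes \ell^\infty(P)$ and $\wh{C} = C \otimes \ell^\infty(P)$, and write $\wh\rho = \rho \otimes \id$.
The formula $\al_p(d)(s) = d(ps)$ on $\ell^\infty(P)$ induces unital endomorphisms $\al_p$ of $\wh{B}$ and of $\wh{C}$, with $\al_q\al_p = \al_{pq}$.
For $p,z \in P$ let $d_{p,z} = 1 \otimes \al_p(1_{zP})$, which is a central projection in $\wh{C}$.
Note that
\begin{equation}\label{eq:d}
\al_q(d_{p,z}) = d_{pq,z} \quad\text{and}\quad d_{pq,pz} = d_{q,z}.
\end{equation}
Define
\[
A = \wh{B} \oplus \wh{C}
\quad\text{and}\quad
X_p = \wh{B} \ \oplus \Big( \bigoplus_{z \in P \setminus pP,\ n \geq 1} d_{p,z}\wh{C} \Big) \oplus\ \wh{C}.
\]
We write elements of $X_p$ as $\xi = (b,\eta,c)$.
The first summand is a right Hilbert module over $\wh{B}$ and the others over $\wh{C}$, so that
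\[
\sca{(b,\eta,c),(b',\eta',c')} = \Big( b^*b',\ \sum_{z,n}\eta_{z,n}^*\eta'_{z,n} + c^*c' \Big).
\]
In particular $X_e = A$.
The set $P \setminus pqP$ is the disjoint union of $P \setminus pP$ and $p(P \setminus qP)$.
For $\xi = (b,\eta,c) \in X_p$ and $\xi' = (b',\eta',c') \in X_q$ we can therefore define $\xi\xi' = (\al_q(b)b',\ \eta'',\ \al_q(c)c')$, where
\[
\eta''_{z,n} = \al_q(\eta_{z,n})c' \quad (z \notin pP),
\qquad
\eta''_{pz,n} = \wh\rho\al_q(b)\,\eta'_{z,n} \quad (z \notin qP).
\]
By \eqref{eq:d} this is an element of $X_{pq}$.
For $q = e$ we recover the right action, and for $p = e$ we obtain a unital left action $\vphi_q$.

\begin{lemma}\label{L:ps}
The family $X = \{X_p\}_{p \in P}$ is a product system.
It is compactly aligned if $P$ is a right LCM semigroup.
\end{lemma}

\begin{proof}
Associativity is clear in the outer summands.
Take three elements $(b,\eta,c) \in X_p$, $(b',\eta',c') \in X_q$ and $(b'',\eta'',c'') \in X_r$.
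Both bracketings of their product have the entries
\[
\al_{qr}(\eta_{z,n})\al_r(c')c'', \qquad
\wh\rho\al_{qr}(b)\,\al_r(\eta'_{z,n})c'', \qquad
\wh\rho\big(\al_{qr}(b)\al_r(b')\big)\eta''_{z,n}
\]
at $(z,n)$ for $z \notin pP$, at $(pz,n)$ for $z \notin qP$, and at $(pqz,n)$ for $z \notin rP$, respectively.
Expanding the inner product gives $\sca{\xi_1\xi_1',\xi_2\xi_2'} = \sca{\xi_1',\vphi_q(\sca{\xi_1,\xi_2})\xi_2'}$.
By \eqref{eq:d}, the products $(1,0,0)\xi'$ and $\xi(0,0,c')$ together span a dense subspace of $X_{pq}$.
Thus $X$ is a product system.

For a finite set $\Omega$ of indices $(z,n)$, let $Q_{p,\Omega}$ be the projection of $X_p$ onto the two outer summands and the summands indexed by $\Omega$.
These projections are compact, and they form an approximate identity for $\K X_p$.
Suppose that $pP \cap qP = wP$.
Then $i_p^w(Q_{p,\Omega})$ retains the outer summands of $X_w$ and those indices $(z,n)$ that lie in $\Omega$ or have $z \in pP$.
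No index of $X_w$ has $z \in pP \cap qP$.
Hence $i_p^w(Q_{p,\Omega})\, i_q^w(Q_{q,\Omega'})$ retains finitely many summands and is compact.
Compact alignment follows by approximation.
\end{proof}

\begin{theorem}\label{T:nec}
Suppose that the kernel of $\rho \otimes \id \colon B \otimes \E_P \to C \otimes \E_P$ is strictly larger than $J \otimes \E_P$.
Then $\I_X \neq \cS_X$ for the product system $X$ above.
\end{theorem}

\begin{proof}
The hypothesis forces $\E_P \neq 0$, and so $P \neq P^*$.
We use two representations of $\T_\la(X)$.
The first is the restriction to $\F X \cdot \wh{B} = \ell^2(P) \otimes \wh{B}$.
After representing $\ell^\infty(P)$ on $\ell^2(P)$, it becomes a $*$-homomorphism
\[
\Psi \colon \T_\la(X) \longrightarrow B \otimes \R_P, \qquad \Psi(\ol{t}_p(b \otimes d,\eta,c)) = b \otimes v_p\pi(d).
\]
Let $\mathcal{C}$ be the C*-subalgebra generated by the operators $\ol{t}_p(b,0,0)$.
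Then $\Psi(\mathcal{C}) = B \otimes \R_P$.

The second is the restriction $\tau$ to $\F X \cdot I$, for the ideal $I = (B \oplus C) \otimes \bC 1_{\{e\}}$ of $A$.
The summand of $X_r$ with index $(z,n)$ survives in $X_rI$ if and only if $r = zs$ for some $s \in P$.
The requirement $z \notin rP$ then says that $s \notin P^*$.
Labelling this summand by $(z,s)$ and $n$, we obtain
\[
\F X \cdot I = M_0 \oplus \Big(\bigoplus_{n \geq 1} M_n\Big) \oplus M_\infty,
\]
where
\[
M_0 = B \otimes \ell^2(P), \qquad M_n = C \otimes \ell^2(P \times (P \setminus P^*)), \qquad M_\infty = C \otimes \ell^2(P).
\]
From the multiplication rule, a generator $T = \ol{t}_p(b,\eta,c)$ acts as follows:
\begin{enumerate}
\item[(a)] It leaves $M_0$ invariant, and acts there by $(\id \otimes \kappa_0)\Psi(T)$.
\item[(b)] It leaves $M_n$ invariant for $1 \leq n < \infty$, and acts there by $(\rho \otimes \kappa_1)\Psi(T)$.
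\item[(c)] It maps $M_\infty$ into the sum of $M_\infty$ and those $M_n$ for which some $\eta_{z,n} \neq 0$. It vanishes on $M_\infty$ if $\eta = 0$ and $c = 0$.
\end{enumerate}
The algebra $A$ acts faithfully on $M_0 \oplus M_\infty$, and $\al_p(1_{\{e\}}) = 0$ for $p \notin P^*$.
Thus $\ker\tau = \cS_X$ by Lemma \ref{L:basic}.

Choose $x \in B \otimes \E_P$ with $(\rho \otimes \id)(x) = 0$ and $x \notin J \otimes \E_P$, and choose $\tilde{x} \in \mathcal{C}$ with $\Psi(\tilde{x}) = x$.
By (a)--(c) all the summands are reducing for $\mathcal{C}$, and
\[
\tau(\tilde{x}) = (\id \otimes \kappa_0)(x) \oplus \Big(\bigoplus_{n \geq 1}(\rho \otimes \kappa_1)(x)\Big) \oplus 0 = 0.
\]
Hence $\tilde{x} \in \cS_X$.
It remains to show that $\tilde{x} \notin \I_X$.

Let $y$ be a $*$-polynomial in generators whose components $\eta$ have finite support.
By (a)--(c), the module $M_0$ is reducing for these generators, and so is $M_n$ for all large finite $n$.
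Therefore $\|\tau(y)\|$ dominates both $\|(\rho \otimes \kappa_0)\Psi(y)\|$ and $\|(\rho \otimes \kappa_1)\Psi(y)\|$.
As $\kappa_0 \oplus \kappa_1$ is faithful and such $y$ are dense, we get
\[
\|(\rho \otimes \id)\Psi(y)\| \leq \|\tau(y)\| \quad\text{for all } y \in \T_\la(X).
\]
In particular $(\rho \otimes \id)\Psi(f) = 0$ for $f \in \I_{X,e}$.
Now $\Psi(\T_\la(X)_e) \subseteq B \otimes \mathcal{D}$ for the algebra $\mathcal{D} = \R_P \cap \ell^\infty(P \times P)$, which is commutative and hence exact.
So $\Psi(f) \in J \otimes \mathcal{D}$, and consequently $\Psi(\I_X) \subseteq J \otimes \R_P$.
If $\tilde{x}$ were in $\I_X$, then $x$ would lie in $(J \otimes \R_P) \cap (B \otimes \E_P)$.
The intersection of these two ideals is their product $J \otimes \E_P$, which contradicts the choice of $x$.
\end{proof}

\subsection{The characterization}

We can now close the cycle of implications.

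\begin{theorem}\label{T:main}
Let $P$ be a unital subsemigroup of a group. The following are equivalent:
\begin{enumerate}
\item $\qsc(\T_\la(X)) \to A \times_{X,\la} P$ is faithful for every product system $X$ over $P$.
\item $P$ satisfies the edge condition.
\item $\E_P$ is exact.
\end{enumerate}
If $P$ is a right LCM semigroup, then these are also equivalent to:
\begin{enumerate}
\item[\textup{(iv)}] $\qsc(\T_\la(X)) \to A \times_{X,\la} P$ is faithful for every compactly aligned product system $X$ over $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{P:exact} gives (iii) $\Rightarrow$ (ii), and Theorem \ref{T:suff} gives (ii) $\Rightarrow$ (i).
Clearly (i) implies (iv).
If $\E_P$ is not exact, then there are $B$ and $J$ as in Theorem \ref{T:nec}; unitizing $B$ preserves the failure of exactness.
By that theorem and Lemma \ref{L:ps}, item (i) fails, and so does item (iv) in the right LCM case.
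\end{proof}

\section{Applications}\label{S:app}

\subsection{Exact semigroup algebras and controlled maps}

Combining Proposition \ref{P:exact} and Theorem \ref{T:main} with \cite{Seh22} gives the following.

\begin{corollary}\label{C:exact}
If $\ca_\la(P)$ is exact, then for every product system $X$ over $P$ we have canonical $*$-isomorphisms
\[
\qsc(\T_\la(X)) \simeq A \times_{X,\la} P \simeq \cenv(\T_\la(X)^+).
\]
\end{corollary}

The reduced C*-algebra of a Fell bundle over an exact group is exact whenever its unit fiber is exact \cite[Proposition 5.2]{AEK13}.
Hence the corollary applies when $P$ embeds in an exact group.
We check that it applies to controlled maps as well.

Let $P \subseteq G$ and $\cP \subseteq \G$ be right LCM semigroups.
Following \cite{KKLL23}, a homomorphism $\vartheta \colon G \to \G$ with $\vartheta(P) \subseteq \cP$ is \emph{controlled} if the following hold whenever $pP \cap qP = wP$:
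\begin{enumerate}
\item[(A1)] $\vartheta(p)\cP \cap \vartheta(q)\cP = \vartheta(w)\cP$.
\item[(A2)] If $\vartheta(p) = \vartheta(q)$ then $p = q$.
\end{enumerate}

\begin{proposition}\label{P:control}
Let $\vartheta$ be a controlled map with $\vartheta(P \setminus P^*) \subseteq \cP \setminus \cP^*$.
If $\G$ is exact, then $\ca_\la(P)$ is exact.
Consequently both maps in \eqref{eq:maps} are faithful for every product system over $P$, compactly aligned or not.
\end{proposition}

\begin{proof}
The algebra $\ca_\la(P)$ carries a normal coaction of $\G$ induced by $\vartheta$ \cite[Section 3]{KKLL23}.
Its fixed point algebra is the closed span of the $V_pV_q^*$ with $\vartheta(p) = \vartheta(q)$, and it suffices to show that this algebra is nuclear.
For a principal right ideal $\fh$ of $\cP$, let $C_\fh$ be the closed span of those $V_pV_q^*$ that also satisfy $\vartheta(p)\cP = \fh$.
Put $C_\mt = 0$.

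Suppose that $\vartheta(p)\cP = \vartheta(q)\cP$ and $pP \cap qP = wP$.
By (A1) the elements $p^{-1}w$ and $q^{-1}w$ are mapped to units, so they are units and $pP = qP$.
Thus the ideals $pP$ with $\vartheta(p)\cP = \fh$ are pairwise disjoint.
By (A2) the map $\vartheta$ is injective on $P^*$, so a generator $V_pV_q^*$ of $C_\fh$ depends only on $pP$ and $qP$.
These generators are therefore matrix units, and $C_\fh$ is a direct sum of algebras of compact operators.

By (A1) we have $C_\fh C_{\fh'} \subseteq C_{\fh \cap \fh'}$.
Take a finite family of ideals $\fh$ that is closed under intersections, and list it so that smaller ideals come first.
The partial sums of the $C_\fh$ then form a chain of closed ideals, and each successive quotient is a quotient of some $C_\fh$.
Hence their sum is nuclear.
The fixed point algebra is the inductive limit of these sums.
\end{proof}

\begin{remark}\label{R:units}
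The requirement on units follows from (A2) when every unit of $\cP$ is the image of a unit of $P$.
It is thus automatic when $\cP^* = \{e\}$, and for the saturated maps of \cite{KKLL23}.
It is not listed in the definition there, but some such requirement appears to be implicit in the use of preimages of $\vee$-closed sets, so we have stated it.
In any case, by Theorem \ref{T:main}, every hypothesis on a right LCM semigroup that makes the left map faithful for all compactly aligned systems implies the edge condition.
\end{remark}

\subsection{Direct and free products}

For direct products the exactness hypothesis cannot be weakened.

\begin{corollary}\label{C:product}
Let $P = P_1 \times P_2$ for group embeddable unital semigroups $P_1$ and $P_2$, and suppose that $P_2$ is not a group.
If $P$ satisfies the edge condition, then $\ca_\la(P_1)$ is exact.
In particular $P_1 \times \bZ_+$ satisfies the edge condition if and only if $\ca_\la(P_1)$ is exact.
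\end{corollary}

\begin{proof}
Choose $u \in P_2 \setminus P_2^*$ and let $K = P_1 \times uP_2$.
The projection $w_K \in \E_P$ is non-zero, and whether $(r,s)$ lies in its support depends only on the $P_2$-coordinates of $r$ and $s$.
Hence $p \mapsto v_{(p,e)}w_K$ is a non-zero multiple of the left regular representation of $P_1$.
So $\ca_\la(P_1)$ embeds in $\E_P$, which is exact by Theorem \ref{T:main}.
For the converse in the last statement, apply Proposition \ref{P:exact} to $\ca_\la(P_1 \times \bZ_+) \simeq \ca_\la(P_1) \otimes \ca_\la(\bZ_+)$.
\end{proof}

Thus a group $H$ is exact if and only if the left map in \eqref{eq:maps} is faithful for all compactly aligned product systems over $H \times \bZ_+$.
Free products behave differently.

\begin{example}\label{E:free}
Let $H$ be any group and let $P = H * \bZ_+ \subseteq H * \bZ$, with $b$ the generator of $\bZ_+$.
Each element of $P$ has a unique expression $h_0 b h_1 \cdots b h_k$ with $h_i \in H$.
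Two principal right ideals are nested or disjoint.
So $P$ is right LCM, and a non-empty constructible ideal has the form $K = h_0 b \cdots h_{k-1} b P$.

Let $s_0 \in H$ be the first entry in the expression of $s \in P$.
If $r \notin K$ and $rs \in K$, then
\[
r = h_0 b \cdots h_{j-1} b\, (h_j s_0^{-1}) \quad\text{for some } 0 \leq j < k.
\]
Hence $|W(\{K\},s)| \leq k$ for all $s$, and $P$ satisfies the edge condition.
On the other hand $\ca_\la(P)$ contains $\ca_\la(H)$, so it is not exact unless $H$ is.
\end{example}

\section{A quasi-lattice counterexample}\label{S:counter}

A pair $(G,P)$ is \emph{quasi-lattice ordered} \cite{Nic92} if $P \cap P^{-1} = \{e\}$ and, for every $g \in G$, the set $gP \cap P$ is empty or equals $pP$ for some $p \in P$.
In this section $X$ is the trivial product system, so that $\T_\la(X) = \ca_\la(P)$ and $A \times_{X,\la} P = \partial\ca_\la(P)$ \cite{KKLL22}.
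The fixed point algebra is the closed span of the projections $1_{pP}$, and we view its elements as functions on $P$.

Call $r \in P$ \emph{$F$-stable}, for a finite $F \subseteq G$, if for each $g \in F$ either $r \in gP$ or $rP \cap gP = \mt$.
Then $X_F$ is the $\ell^2$-space of the $F$-stable elements.
If $r$ is $F$-stable, then all elements of $rP$ are $F$-stable and lie in the same sets $gP$, $g \in F$, as $r$.
Every principal right ideal contains an $F$-stable element, as one sees by treating the members of $F$ one at a time.

\subsection{Graphs of large girth in a quasi-lattice}

Osajda \cite[Theorem 1]{Osa20} constructs $C'(1/6)$ labellings, over a finite alphabet, of sequences of finite connected graphs of bounded degree whose girth tends to infinity sufficiently fast and whose diameter is at most a constant times the girth.
The resulting graphical small cancellation group is torsion-free, and the graphs embed isometrically in its Cayley graph \cite{Oll06, Gru15, Osa20}.
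Applied to a subsequence of the regular graphs of \cite{LPS88}, this gives the following.

\begin{theorem}\label{T:osajda}
There exist a torsion-free group $H$, a finite symmetric generating set $\Sigma \subseteq H \setminus \{e\}$, an integer $d \geq 3$ and finite sets $\Theta_n \subseteq H$, such that the subgraphs induced on the $\Theta_n$ by the Cayley graph with edges $\{h,\sigma h\}$, $\sigma \in \Sigma$, are connected and $d$-regular with girth tending to infinity.
\end{theorem}

We fix these data.
Right translations are automorphisms of the Cayley graph, so we may assume that the $\Theta_n$ are pairwise disjoint and pairwise non-adjacent.
Put $\Theta = \bigcup_n \Theta_n$.

We first place $H$ in a quasi-lattice.
The construction is a relative of the interval monoids and universal monoids of categories studied by Wehrung \cite{Weh18}.

\begin{lemma}\label{L:U}
There is a countable quasi-lattice ordered group $(G_1,U)$, with $G_1$ the free product of $H$ and a free group, such that for every finite $C \subseteq H$ there is a $u \in G_1$ with $Cu \subseteq U$.
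\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of non-empty finite subsets of $H$.
As $H$ is torsion-free, it acts freely on $\Lambda$ by left translation.
Consider the graph of groups with two vertices, carrying the trivial group and $H$, that are joined by one edge with trivial group for each $H$-orbit in $\Lambda$.
Its fundamental group $G_1$ is the free product of $H$ and a countable free group, and $G_1$ acts on the Bass--Serre tree \cite{Ser80}.
We call the two types of vertices of this tree \emph{points} and \emph{sheets}.
The action on the points is free and transitive.
The points adjacent to the sheet with stabilizer $H$ form a free $H$-set with one orbit for each edge of the graph of groups, and we identify them equivariantly with $\Lambda$.
Order them by inclusion, and use $G_1$ to transport this order to the neighbours of every sheet.

For points $a$ and $a'$, write $a \leq a'$ if along the geodesic $[a,a']$ each point is smaller than the next one, in the order of the sheet between them.
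This relation is $G_1$-invariant, reflexive and antisymmetric.
It is transitive: after concatenating two increasing paths, we merge the two steps at the junction if they use the same sheet, and the result is an increasing path without backtracking.

Suppose that $a \neq a'$ have an upper bound $k$, and let $a = a_0, \dots, a_m = a'$ be the points on $[a,a']$.
Each $a_l$ lies on $[a,k]$ or on $[a',k]$.
So there is an $i$ with $a_{i-1} \in [a,k]$ and $a_i \in [a',k]$, and then $a \leq a_{i-1}$ and $a' \leq a_i$.
Let $Z$ be the sheet between $a_{i-1}$ and $a_i$, and let $j$ be their join among the neighbours of $Z$.
Then $j$ is an upper bound for $a$ and $a'$.
Let $k'$ be any other upper bound.
Each $a_l$ lies on $[a,k']$ or on $[a',k']$, and so $a_l \leq k'$.
Let $k''$ be the first point on the geodesic from $Z$ to $k'$.
It lies on both $[a_{i-1},k']$ and $[a_i,k']$.
Hence $a_{i-1}, a_i \leq k'' \leq k'$, which gives $j \leq k'$.
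Thus $j$ is the least upper bound.

Let $o$ be the point $\{e\} \in \Lambda$ and put $U = \{g \in G_1 \mid o \leq go\}$.
By the above $(G_1,U)$ is quasi-lattice ordered.
Given a non-empty finite $C \subseteq H$, choose $u$ so that $uo$ is the point $C^{-1} \in \Lambda$.
For $h \in C$ we have $h^{-1}o \leq uo$, that is, $hu \in U$.
\end{proof}

\subsection{The semigroup}

Let $B_3^+$ be the positive monoid in the braid group $B_3 = \sca{a,b \mid aba = bab}$.
It has the same presentation as a monoid, and the order on $B_3$ given by $g \leq g'$ if $g^{-1}g' \in B_3^+$ is a lattice order \cite{Gar69}.
Let $M$ be the submonoid generated by $\sx = a^2$ and $\sy = b^2$.
A word in $\sx$ and $\sy$ contains neither $aba$ nor $bab$, so it is the only positive word that represents its element.
Consequently $M$ is free, and for $u,v \in M$ we have $u \leq v$ if and only if $v \in uM$.
Moreover
\begin{equation}\label{eq:braid}
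uv^{-1} \vee e = u \quad\text{if $u,v \in M$ do not end in the same letter.}
\end{equation}
Indeed $u$ is an upper bound for $uv^{-1}$ and $e$, and $(uv^{-1} \vee e)^{-1}u$ is a common right divisor of $u$ and $v$ in $B_3^+$, hence trivial.

Fix a countable Boolean algebra $\mathfrak{B}$ of subsets of $H$ that is invariant under left translations, contains $\Theta$ and all finite sets, and in which every infinite member is a disjoint union of two infinite members.
One is obtained by closing off under these requirements countably many times.
Let $G_0$ be the group of functions $H \to B_3$ that have finite range and level sets in $\mathfrak{B}$.
Put
\[
P_0 = \{ t \in G_0 \mid t(H) \subseteq B_3^+, \text{ and } t(z) \in M \text{ for all but finitely many } z \}.
\]
For $t,t' \in P_0$ we have $t' \in tP_0$ if and only if $t \leq t'$ pointwise.
For $Z \in \mathfrak{B}$ let $\sx_Z \in P_0$ be the function that equals $\sx$ on $Z$ and $e$ elsewhere.

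The point of the definition is that finitely many coordinates never obstruct a common multiple, while infinitely many coordinates can.

\begin{lemma}\label{L:P0}
The pair $(G_0,P_0)$ is quasi-lattice ordered.
\end{lemma}

\begin{proof}
Clearly $P_0 \cap P_0^{-1} = \{e\}$.
Let $g \in G_0$ and define $w \in G_0$ by $w(z) = g(z) \vee e$.
Suppose that $k = gk'$ with $k,k' \in P_0$.
Then the functions $w$, $g^{-1}w$ and $w^{-1}k$ take values in $B_3^+$.
For all but finitely many $z$ we can write $k(z) = uc$ and $k'(z) = vc$, where $u,v,c \in M$ and $u,v$ do not end in the same letter.
By \eqref{eq:braid} the three functions take the values $u$, $v$ and $c$ at such a $z$.
So all three belong to $P_0$.
Hence $gP_0 \cap P_0$ is either empty or equal to $wP_0$ with $w \in P_0$.
\end{proof}

The group $H$ acts on $(G_0,P_0)$ by $(h \cdot t)(z) = t(h^{-1}z)$.
We let $G_1$ act through the retraction $G_1 \to H$ that kills the free factor, and we define
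\[
G = G_0 \rtimes G_1 \quad\text{and}\quad P = \{(t,u) \mid t \in P_0,\ u \in U\}.
\]
For $(g_0,g_1) \in G$ we have
\begin{equation}\label{eq:prod}
(g_0,g_1)P = g_0P_0 \times g_1U.
\end{equation}
So $(G,P)$ is a countable quasi-lattice ordered group.
We identify $h \in H$ with $(e,h)$, so that $h(t,u) = (h \cdot t, hu)$.

\subsection{An adjacency operator with two norms}

For $t \in P_0$ let $D(t) = \{z \in H \mid \sx \not\leq t(z)\}$, and note that $D(h \cdot t) = hD(t)$.
Consider the graph with vertex set
\[
Y = \{(t,u) \in P \mid \mt \neq D(t) \subseteq \Theta\} = (\sx_{H \setminus \Theta},e)P \setminus (\sx_H,e)P,
\]
in which $r$ and $\sigma r$ are adjacent for $\sigma \in \Sigma$.
Its adjacency operator on $\ell^2(P)$ is
\[
y = 1_Y \Big( \sum_{\sigma \in \Sigma} T_\sigma \Big) 1_Y,
\]
where $T_\sigma$ is the compression of $\la_\sigma$ to $\ell^2(P)$.
We have $T_\sigma = V_pV_{\sigma^{-1}p}^*$ if $\sigma P \cap P = pP$, and $T_\sigma = 0$ if this set is empty.
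Hence $y = y^* \in \ca_\la(P)$.

Let $r = (t,u) \in Y$ and $z \in D(t) \cap \Theta_n$.
The component of $r$ consists of vertices $hr$ with $h \in H$, and for these $hz \in D(h \cdot t) \subseteq \Theta$.
As the sets $\Theta_m$ are pairwise non-adjacent, it follows that
\begin{equation}\label{eq:embed}
hr \mapsto hz \text{ embeds the component of $r$ as a subgraph of } \Theta_n.
\end{equation}

\begin{lemma}\label{L:upper}
The image of $y$ in $\partial\ca_\la(P)$ has norm at most $2\sqrt{d-1}$.
\end{lemma}

\begin{proof}
Fix $k \geq 1$.
The value of $E(y^{2k})$ at $r \in Y$ is the number of closed walks of length $2k$ at $r$, and it is zero off $Y$.
Let $L$ be the union of the finitely many $\Theta_n$ that have girth at most $2k$, and put $F = \{(\sx_{\{z\}},e) \mid z \in L\}$.
Each member of $F$ has a common right multiple with every element of $P$, because the pointwise join $t \vee \sx_{\{z\}}$ belongs to $P_0$.
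Hence an $F$-stable $r = (t,u)$ is a right multiple of every member of $F$, and so $D(t) \cap L = \mt$.

If such an $r$ is in $Y$, then by \eqref{eq:embed} its component embeds in a $d$-regular graph of girth greater than $2k$.
Closed walks of length $2k$ in that graph lift to closed walks in the $d$-regular tree, whose adjacency operator has norm $2\sqrt{d-1}$.
By Theorem \ref{T:known} we obtain
\[
\|\Phi(E(y^{2k}))\| \leq \|E(y^{2k})|_{X_F}\| \leq (2\sqrt{d-1})^{2k}.
\]

Let $E'$ be the faithful conditional expectation on $\partial\ca_\la(P)$, so that $\Phi E = E'\Phi$, and put $c = \Phi(y)^2$.
For $0 < \mu < \|c\|$ the functional calculus gives a non-zero $c' \geq 0$ with $c^k \geq \mu^k c'$ for all $k$.
Then $\mu^k\|E'(c')\| \leq \|E'(c^k)\| \leq (4(d-1))^k$ and $E'(c') \neq 0$.
Letting $k \to \infty$ gives $\mu \leq 4(d-1)$.
\end{proof}

\begin{lemma}\label{L:lower}
The image of $y$ in $\qsc(\ca_\la(P))$ has norm at least $d$.
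\end{lemma}

\begin{proof}
By Lemma \ref{L:basic} it is enough to show that $\|y(1-f)\| \geq d$ for every $f \in \I_{X,e}$.
Fix such an $f$ and $\eps > 0$.
Choose a finite $F \subseteq P$ and a linear combination $f_0$ of the $1_{pP}$, $p \in F$, with $\|f - f_0\| \leq \eps$.

If $r'$ is $F$-stable, then $f_0$ is constant on $r'P$, and this ideal contains $F'$-stable elements for every finite $F'$.
Hence $|f_0(r')| \leq \|\Phi(f_0)\| \leq \eps$.
Call $r \in P$ \emph{good} if it lies in exactly the same ideals $pP$, $p \in F$, as some $F$-stable element.
Then $|f(r)| \leq 2\eps$ for every good $r$.
We will find a component of $Y$ that is isomorphic to some $\Theta_n$ and consists of good vertices.
Its normalized indicator function $\xi$ satisfies $y\xi = d\xi$ and $\|f\xi\| \leq 2\eps$.
This gives $\|y(1-f)\| \geq d - 2\eps\|y\|$, which proves the lemma.

Let $F_0 \subseteq P_0$ and $F_1 \subseteq U$ be the sets of first and second coordinates of $F$.
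Partition $H$ into finitely many \emph{cells} from $\mathfrak{B}$, on each of which every $p \in F_0$ is constant.
Let $L$ be the union of the finite cells.
The values of $p \in F_0$ on the infinite cells belong to $M$, and we choose $N$ greater than all their lengths.
Let $\Delta \in B_3^+$ be an upper bound for $\sx$ and for all values of all $p \in F_0$.

Choose $n$ with $\Theta_n \cap L = \mt$, fix $z_0 \in \Theta_n$, and put $C = \Theta_n z_0^{-1}$.
The finite set $C^{-1}L$ does not contain $z_0$.
Define $t \in P_0$ by
\[
t = \sy^N \text{ at } z_0, \qquad t = \Delta \text{ on } C^{-1}L, \qquad t = \sx^N \text{ elsewhere}.
\]
Then $D(t) = \{z_0\}$.
By Lemma \ref{L:U} there is a $u$ with $Cu \subseteq U$.
After multiplying $u$ on the right by finitely many elements of $U$, we may assume that $hu$ is $F_1$-stable in $U$ for every $h \in C$.
The elements $r_h = (h \cdot t, hu)$, for $h \in C$, lie in $Y$ and span a copy of $\Theta_n$.
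By \eqref{eq:embed} this copy is a whole component.

It remains to check that each $r_h$ is good.
The point $hz_0$ lies in an infinite cell $Z$.
Split $Z$ into two infinite sets $Z', Z'' \in \mathfrak{B}$, and define $t' \in P_0$ by
\[
t' = \sy^N \text{ on } Z', \qquad t' = \Delta \text{ on } L, \qquad t' = \sx^N \text{ elsewhere}.
\]
For $p \in F_0$ consider the condition
\begin{equation}\label{eq:cond}
p \leq \sy^N \text{ on } Z, \quad\text{and}\quad p \leq \sx^N \text{ on every infinite cell}.
\end{equation}
The function $h \cdot t$ equals $\sy^N$ at $hz_0$, equals $\Delta$ on a finite set containing $L$, and equals $\sx^N$ elsewhere.
Hence $p \leq h \cdot t$ is equivalent to \eqref{eq:cond}.
The inequality $p \leq t'$ is equivalent to \eqref{eq:cond} as well.

Now suppose that $pP_0 \cap t'P_0 \neq \mt$.
Then $p(z)M \cap t'(z)M \neq \mt$ for all but finitely many $z$.
Both functions are constant on $Z'$, on $Z''$ and on each remaining infinite cell.
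On each of these sets their values are therefore comparable in the free monoid $M$, and the value of $t'$ is the longer one.
So \eqref{eq:cond} holds, and $t'$ is $F_0$-stable.
By \eqref{eq:prod} the element $(t',hu)$ is $F$-stable and lies in the same ideals $pP$, $p \in F$, as $r_h$.
\end{proof}

Recall that a finite $F \subseteq P$ is a \emph{foundation set} if every element of $P$ has a common right multiple with some member of $F$.
The corresponding boundary relations were studied by Crisp and Laca \cite{CL07}.

\begin{theorem}\label{T:counter}
For the countable quasi-lattice ordered group $(G,P)$ constructed above, the map $\qsc(\ca_\la(P)) \to \partial\ca_\la(P)$ is not faithful.
In particular the projections $\prod_{p \in F}(1 - V_pV_p^*)$, with $F$ a foundation set, do not generate the kernel of $\ca_\la(P) \to \partial\ca_\la(P)$.
\end{theorem}

\begin{proof}
Since $d \geq 3$ we have $2\sqrt{d-1} < d$, and so the map is not isometric by Lemmas \ref{L:upper} and \ref{L:lower}.
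If $F$ is a foundation set, then every $F$-stable element lies in $pP$ for some $p \in F$.
Thus the corresponding projection vanishes on $X_F$ and belongs to $\I_X$, which is strictly smaller than $\cS_X$.
\end{proof}

\end{document}
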